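# Which mutation classes contain finitely many quivers with a maximal green sequence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every mutation class of rank at most 4 contains only finitely many quivers with a maximal green sequence. In any rank, the same holds for maximal green sequences of bounded length. Without a length bound, finiteness fails: the mutation class of the minimal mutation-infinite quiver $E_{10}$ contains an infinite connected family of quivers with maximal green sequences. This disproves two conjectures of Lawson and Mills. The construction also shows that the tree $T_{2,4,5}$ has infinitely many maximal green sequences.

## 1. Introduction

Quivers are finite and have no loops or 2-cycles. The *rank* is the number of vertices, and MGS stands for maximal green sequence. The unlabelled exchange graph of $Q$ has as vertices the isomorphism classes of quivers mutation-equivalent to $Q$, and its edges are mutations. Let $\Psi(Q)$ be the subgraph induced on the quivers that have an MGS.

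### Previous results

Muller [Mu] showed that having an MGS is not mutation invariant, so $\Psi(Q)$ can be a proper nonempty subgraph. Lawson and Mills [LM] proved the following (we use the numbering of their arXiv version).

* Every minimal mutation-infinite quiver of rank at least 4 has an MGS.
* In rank 3, $\Psi(Q)$ has at most six vertices (Theorem 7.2).
* If $Q$ is minimal mutation-infinite of rank 4, the connected component of $Q$ in $\Psi(Q)$ is finite (Theorem 7.10).

The last result concerns one component in each of five mutation classes. They conjectured that it holds for all minimal mutation-infinite quivers (Conjecture 8.1). They also conjectured that $\Psi(Q\oplus Q')$ is finite and nonempty whenever $\Psi(Q)$ and $\Psi(Q')$ are (Conjecture 8.3). Here $Q\oplus Q'$ is the disjoint union together with some arrows from $Q$ to $Q'$. Finally, they asked whether $\Psi(Q)$ is always finite (Question 8.4). I know of no later progress on these problems.

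A related question is whether a fixed quiver has only finitely many MGSs. This holds for acyclic quivers that are Dynkin, affine or of rank at most 3 [BDP], and for quivers mutation-equivalent to affine ones [BHIT].

### New results

**Theorem 1.** *For every quiver $Q$ of rank at most 4, the whole graph $\Psi(Q)$ is finite.*

**Theorem 2.** *For every $L$, a mutation class of any rank contains only finitely many quivers with an MGS of length at most $L$.*

Let $T_{p,q,r}$ be the tree with three arms of $p-1$, $q-1$ and $r-1$ vertices attached to a centre. Any orientation of $E_{10}=T_{2,3,7}$ is minimal mutation-infinite, and all its orientations are connected by mutations at sinks and sources.

**Theorem 3.** *The connected component of $E_{10}$ in $\Psi(E_{10})$ is infinite.*

Hence Conjecture 8.1 of [LM] is false, and Question 8.4 has a negative answer. Conjecture 8.3 is also false, since $E_{10}$ is a direct sum of Dynkin quivers of types $E_6$ and $A_4$. In particular, the length bound in Theorem 2 cannot be removed.

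**Theorem 4.** *The tree $T_{2,4,5}$, oriented away from its centre, has MGSs of unbounded length.*

Keller's survey [K, §4.1] states, citing Igusa and Zhou, that every acyclic quiver has finitely many MGSs. Theorem 4 is a counterexample to that statement. It does not conflict with their theorem on tame hereditary algebras [IZ].

I do not settle finiteness in ranks 5 to 9, or whether $\Psi(Q)$ is always connected. No proof below uses a computer.

## 2. Preliminaries

Write $[x]_+=\max(x,0)$. For a quiver $Q$ of rank $n$, define a skew form on $\mathbb Z^n$ by
$$\omega(e_i,e_j)=\#\{i\to j\}-\#\{j\to i\}.$$
The $c$-vectors start as $c_j=e_j$. Mutation at a green vertex $k$, meaning one with $c_k\ge0$, acts by
$$c_k\mapsto -c_k,\qquad c_j\mapsto c_j+[\omega(c_j,c_k)]_+\,c_k\quad(j\ne k).\tag{1}$$
The $c$-vectors always form a basis of $\mathbb Z^n$, and the current quiver has exchange matrix $(\omega(c_i,c_j))$. An MGS is a sequence of green mutations after which all $c$-vectors are nonpositive.

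Given an MGS of length $\ell$, let $C_t$ be the set of $c$-vectors after step $t$. Let $\beta_t\in C_{t-1}$ be the vector mutated at step $t$. Then $C_\ell=-C_0$ [BDP, Proposition 2.10]. Extend both sequences by $C_{t+\ell}=-C_t$ and $\beta_{t+\ell}=-\beta_t$.

We use five known facts.

**(F1) Rotation** [BHIT, Theorem 3]. For each $s\ge 0$, the quiver reached after step $s$ has an MGS whose mutated vectors are $\beta_{s+1},\dots,\beta_{s+\ell}$, written in the basis $C_s$.

**(F2) Multiple arrows** ([BHIT, Theorem 4]; in our convention, [LM, Lemma 7.5]). An MGS never mutates at the head of a multiple arrow. That is, $\omega(\beta_t,c)\ge-1$ for all $c\in C_{t-1}$.

**(F3) Restriction** ([Mu]; [GMS, Theorem 3.3]). Those of $\beta_1,\dots,\beta_\ell$ that are supported on a given induced subquiver are the mutated vectors of an MGS of that subquiver.

**(F4) The tropical Donaldson–Thomas transformation** [GS]. Adjoin a frozen vertex whose row in the exchange matrix is $\theta\in\mathbb Z^n$. Apply an MGS, and give the label $i$ to the vertex with final $c$-vector $-e_i$. The resulting row $\Delta_Q(\theta)$ does not depend on the MGS. If $Q$ and $Q'$ both have an MGS and are related by a mutation sequence, then $\Delta_Q$ and $\Delta_{Q'}$ are conjugate by the action of that sequence on the frozen row.

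**(F5) Existence** [BDP], [GM]. A quiver mutation-equivalent to a Dynkin quiver has an MGS. Joining two quivers that have an MGS by one arrow gives a quiver with an MGS.

We record three consequences. By (F1), and (F3) applied to single vertices,
$$C_s\subseteq\{\beta_{s+1},\dots,\beta_{s+\ell}\}.\tag{2}$$
By (F2), step $t$ negates $\beta_t$, adds $\beta_t$ to each member of
$$N_t=\{c\in C_{t-1}:\omega(c,\beta_t)=1\},$$
and fixes the other $c$-vectors. So for $s\le t<s+\ell$, the coordinates of $\beta_t$ in the basis $C_{s-1}$, which are nonnegative by (F1), have sum at most $2^{t-s}$. Therefore
$$\omega(\beta_s,\beta_t)\ge-2^{t-s}\qquad(s\le t<s+\ell).\tag{3}$$

## 3. Proof of Theorem 2

We show that a short MGS with very large arrow multiplicities forces $\Delta_Q$ to have fast-growing orbits. The growth rate, however, is bounded on a mutation class.

Fix a quiver $Q_*$ in the class that has an MGS. Each mutation of the frozen row multiplies its norm by at most a constant. So there is $\Lambda\ge1$ with $\|\Delta_{Q_*}\theta\|\le\Lambda\|\theta\|$ for all $\theta$. By (F4), for every $Q$ in the class with an MGS and every $\theta$,
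$$\|\Delta_Q^p\theta\|=O(\Lambda^p)\qquad(p\to\infty).\tag{4}$$
Define
$$R_0=\max(2^L,\Lambda+1),\qquad R_{j+1}=2(LR_j)^{L+1}.$$

Let $Q$ be in the class and have an MGS of length $\ell\le L$. Put $h_t=\max_s|\omega(\beta_t,\beta_s)|$, which is $\ell$-periodic in $t$. We claim that $h_t\le R_L$ for all $t$. By (2), this bounds every arrow multiplicity of $Q$ and proves the theorem.

Suppose the claim fails. By (F1) we may assume $h_1>R_L$. The $h_t$ take at most $L$ values, so one of the intervals $(R_j,R_{j+1}]$ with $0\le j<L$ contains none of them. Put $R=R_j$ and $K=LR$. Then each $t$ is either *light*, meaning $h_t\le R$, or *heavy*, meaning $h_t>2K^{L+1}$. The index $1$ is heavy.

Encode the frozen row after step $t$ as the values on $C_t$ of a linear functional $\theta_t$. The matrix mutation rule and (1) give
$$\theta_t=\theta_{t-1}+[y_t]_+\,\omega(\beta_t,\cdot),\qquad\text{where } y_t=\theta_{t-1}(\beta_t).$$
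Choose $\theta_0$ to be $1$ on $\beta_1$ and $0$ on the rest of $C_0$. Put $M_t=\max_{s\le t}|y_s|$, so $M_t\ge y_1=1$. Since $\theta_{p\ell}=(-1)^p\Delta_Q^p\theta_0$, estimate (4) gives
$$M_{p\ell}=O(\Lambda^p).\tag{5}$$

For $t\ge2$, summing the recursion gives
$$y_t=r_t+\sum_{s=\max(1,\,t-\ell+1)}^{t-1}\omega(\beta_s,\beta_t)\,[y_s]_+,$$
where $r_t=\theta_0(\beta_t)$ if $t\le\ell$, and $r_t=-y_{t-\ell}$ if $t>\ell$. In both cases $|r_t|\le RM_{t-1}$. The sum has at most $L-1$ terms, and its coefficients are at least $-R$ by (3). Hence:

* **(a)** $y_t\ge-KM_{t-1}$;
* **(b)** $y_t\ge\omega(\beta_s,\beta_t)[y_s]_+-KM_{t-1}$ for each $s$ in the sum;
* **(c)** $|y_t|\le KM_{t-1}$ if $t$ is light.

Call $t$ a *jump* if $t=1$ or $M_t>KM_{t-1}$. By (a) and (c), every jump $s$ is heavy and has $y_s=M_s$.

Given a jump $s$, choose $t$ with $s<t<s+\ell$ and $|\omega(\beta_s,\beta_t)|=h_s$. By (3) this value of $\omega$ is positive, so $\omega(\beta_s,\beta_t)>2K^{L+1}$. If there is no jump strictly between $s$ and $t$, then $M_{t-1}\le K^Ly_s$. Now (b) gives $y_t>KM_{t-1}$, so $t$ is a jump.

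Thus each jump is followed by another within $\ell$ steps, and $M_{p\ell}\ge K^{p-1}$. Since $K>\Lambda$, this contradicts (5). ∎

## 4. Proof of Theorem 1

**Lemma 5.** *There is a constant $L_3$ bounding the length of every MGS of every quiver of rank $n\le3$.*

*Proof.* Step $t$ changes the sum of the $c$-vectors by $(|N_t|-2)\beta_t$. Hence
$$\sum_{t=1}^{\ell}(2-|N_t|)\,\beta_t=2(e_1+\dots+e_n).$$
Since $|N_t|\le2$, at most six steps have $|N_t|<2$. So if $\ell>12$, two cyclically consecutive steps have $|N_t|=|N_{t+1}|=2$.

Step $t$ then mutates a sink $k$ with simple arrows $i\to k\leftarrow j$, and merely reverses these arrows. Step $t+1$ is at $j$, say, so there is a simple arrow $i\to j$. By (F1), $\ell$ is the length of an MGS of the acyclic triangle with simple arrows. This affine quiver has finitely many MGSs [BDP]. ∎

Lemma 5 and Theorem 2 settle ranks at most 3.

Suppose a class of rank 4 contains infinitely many non-isomorphic quivers $Q^{(r)}$ with an MGS, and choose an MGS for each. Let $\omega_r$ be the skew form of $Q^{(r)}$ and $w_r$ its largest arrow multiplicity. Then $w_r\to\infty$. By Theorem 2, the lengths of the chosen MGSs also tend to infinity.

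Given $C_{t-1}$, there are finitely many possibilities for $(\beta_t,N_t)$. Pass to a diagonal subsequence so that, for each fixed $t$, the data $\beta_t,N_t,C_t$ are independent of $r$ for large $r$. From now on these symbols denote the limiting data. We may also assume that $\omega_r/w_r$ converges to a nonzero real skew form $\eta$.

By (1), mutation is a unimodular congruence of the exchange matrix, so $\det\omega_r$ is constant. Thus $\det\eta=0$, and $\eta$ has rank 2. Write
$$\eta(x,y)=\det(Zx,Zy)$$
with $Z:\mathbb R^4\to\mathbb R^2$ linear and surjective. The limit has three properties.

1. $\eta(\beta_t,c)\ge0$ for $c\in C_{t-1}$, by (F2).
2. $\eta(\beta_t,c)=0$ for $c\in N_t$.
3. For each $s$, all but at most $4L_3$ of the vectors $\beta_t$ with $t\ge s$ have four strictly positive coordinates in the basis $C_{s-1}$. This follows from (F1), (F3) and Lemma 5, applied to the four subquivers of rank 3.

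Let $\mathcal L$ be the union of the at most four lines spanned by the nonzero vectors $Ze_i$. By property 2, $Zc$ and $Z\beta_t$ are linearly dependent whenever $c$ is replaced by $c+\beta_t$. By induction, $Z(C_t)\subseteq\mathcal L$ for all $t$. In particular, every $Z\beta_t$ lies in $\mathcal L$.

If a vertex $i$ were never mutated, $e_i$ would occur in no $\beta_t$, contrary to property 3. Let $s$ be the first step that mutates a vertex $i$ with $Ze_i\neq0$. Then $Z\beta_s=Ze_i\ne0$.

Whenever $Z\beta_s\ne0$, the functional $\eta(\beta_s,\cdot)$ is nonzero. Properties 1 and 3 then give $\eta(\beta_s,\beta_t)>0$ for all sufficiently large $t$. We can therefore choose $s_1<\dots<s_5$ such that the vectors $Z\beta_{s_i}$ are pairwise linearly independent. Five such vectors cannot lie in $\mathcal L$. ∎

## 5. Long maximal green sequences for $T_{2,4,5}$

Let $A$ be the quiver with centre $o$ and arms
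$$o\to a_1,\qquad o\to b_1\to b_2\to b_3,\qquad o\to d_1\to d_2\to d_3\to d_4.$$
Let $H$ be its path algebra over $\mathbb C$, which is wild. Modules are finite-dimensional representations of $A^{\rm op}$, so their maps point towards $o$. Write $P_u$ and $I_u$ for the indecomposable projectives and injectives, and $D$ for the vector space dual. The Euler form $\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ is
$$\langle x,y\rangle=\sum_u x_uy_u-\sum_{u\to u'\text{ in }A}x_{u'}y_u,$$
and $\omega(x,y)=\langle x,y\rangle-\langle y,x\rangle$.

### 5.1. Facts about modules and torsion classes

We use standard Auslander–Reiten theory [ARS].

* $\operatorname{Ext}^1(X,Y)\cong D\operatorname{Hom}(Y,\tau X)$.
* The functor $\tau$ is an equivalence from modules without projective summands to modules without injective summands. The functor $\tau^{-1}=\operatorname{Ext}^1(DH,-)$ is right exact.
* There are no nonzero maps backwards in the order preprojective, regular, preinjective.
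* On dimension vectors of non-projective indecomposables, $\tau$ acts by the Coxeter transformation $\Phi$. It satisfies $\langle y,\Phi x\rangle=-\langle x,y\rangle$, and so preserves the Euler form.

Since $H$ is connected and wild, no indecomposable module is $\tau$-periodic [R]. We also need two facts about torsion classes.

**(F6)** ([BDP], [DIJ]; see [K, §5].) MGSs of $A$ correspond to finite maximal chains of torsion classes
$$0=\mathcal S_0\subsetneq\dots\subsetneq\mathcal S_\ell=\operatorname{mod}H.$$
The vector $\beta_t$ is the dimension vector of the unique brick $B_t\in\mathcal S_t$ with $\operatorname{Hom}(\mathcal S_{t-1},B_t)=0$.

**(F7)** ([J], [GL].) Let $W$ be a module with $\operatorname{Ext}^1(W,W)=0$. The interval of torsion classes
$$J(W)=\{\mathcal T: W\in\mathcal T,\ \operatorname{Ext}^1(W,\mathcal T)=0\}$$
is isomorphic to the lattice of torsion classes of the perpendicular category
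$$\{X:\operatorname{Hom}(W,X)=0=\operatorname{Ext}^1(W,X)\}.$$
This category is the module category of a finite-dimensional hereditary algebra, whose Euler form is the restriction of that of $H$.

Call such a $W$ *Dynkin* if the quadratic form $\langle y,y\rangle$ is positive definite on the subspace
$$\{y:\langle X,y\rangle=0\text{ for every summand }X\text{ of }W\}.$$
By (F7) and Gabriel's theorem, **$J(W)$ is finite whenever $W$ is Dynkin.** We will join $0$ to $\operatorname{mod}H$ through a long sequence of overlapping intervals of this kind.

### 5.2. A regular $\tau$-orbit

Put $a_0=b_0=d_0=o$, and regard coordinates beyond the end of an arm as zero. Let $X(i,j,k)$ be the module with $\mathbb C$ at the centre and at the first $i$, $j$ and $k$ vertices of the three arms, with identity maps. Then
$$\langle X(i,j,k),y\rangle=y_{a_i}+y_{b_j}+y_{d_k}-2y_o.\tag{6}$$
The vector $x'=\Phi x$ is given by
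$$x'_o=x_{a_1}+x_{b_1}+x_{d_1}-x_o,\qquad x'_{u_i}=x'_o-x_{u_1}+x_{u_{i+1}}\quad(u=a,b,d).$$

Put $F_0=X(0,1,3)$ and $F_m=\tau^mF_0$. The formula for $\Phi$ gives the table below. By (6), its last column is $y_{b_1}+y_{d_3}-y_o$, where $y=\underline{\dim}\,F_m$.

| $m$ | $o$ | $a_1$ | $b_1b_2b_3$ | $d_1d_2d_3d_4$ | $\langle F_0,F_m\rangle$ |
|---|---|---|---|---|---|
| 0 | 1 | 0 | 1 0 0 | 1 1 1 0 | 1 |
| 1 | 1 | 1 | 0 0 0 | 1 1 0 0 | −1 |
| 2 | 1 | 0 | 1 1 1 | 1 0 0 0 | 0 |
| 3 | 1 | 1 | 1 1 0 | 0 0 0 0 | 0 |
| 4 | 1 | 0 | 1 0 0 | 1 1 1 1 | 1 |
| 5 | 1 | 1 | 0 0 0 | 1 1 1 0 | 0 |
| 6 | 1 | 0 | 1 1 1 | 1 1 0 0 | 0 |
| 7 | 1 | 1 | 1 1 0 | 1 0 0 0 | 0 |
| 8 | 2 | 1 | 2 1 1 | 1 1 1 1 | 1 |
| 9 | 2 | 1 | 1 1 0 | 2 2 2 1 | 1 |
| 10 | 2 | 1 | 2 1 1 | 2 2 1 0 | 1 |
| 11 | 3 | 2 | 2 2 1 | 3 2 1 1 | 0 |

The table shows that $\operatorname{Hom}(F_0,\tau^4F_0)\ne0$. This is impossible for a preprojective or preinjective indecomposable. So $F_m$ is regular and indecomposable for every $m\in\mathbb Z$.

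**Lemma 6.**

1. *$\operatorname{Hom}(F_j,F_i)=0$ if $j>i$.*
2. *$\operatorname{Ext}^1(F_i,F_j)=0$ if $j\ge i+2$ or $i-j\in\{0,2,4,6,10\}$.*

*Proof.* The first argument is a standard one for elementary modules; compare [KL]. The proper nonzero submodules of $F_3=X(1,2,0)$ are
$$P_o,\quad P_{a_1},\quad P_{b_1},\quad P_{b_2},\quad X(1,1,0)=\tau^{-1}P_{d_4}.$$
All are preprojective. So a nonzero map $F_{3+p}\to F_3$ with $p>0$ would be surjective. Applying $\tau^{-p}$ repeatedly would give surjections
$$F_3\twoheadrightarrow F_{3-p}\twoheadrightarrow F_{3-2p}\twoheadrightarrow\cdots.$$
These are eventually isomorphisms, which contradicts non-periodicity. Translating by $\tau$ proves part 1.

For $j\ge i+2$, part 1 gives $\operatorname{Ext}^1(F_i,F_j)=D\operatorname{Hom}(F_j,F_{i+1})=0$. For $i=j$, use $\operatorname{End}F_0=\mathbb C$ and $\langle F_0,F_0\rangle=1$. For $p=i-j>0$, part 1 gives
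$$\dim\operatorname{Ext}^1(F_i,F_j)=-\langle F_p,F_0\rangle=\langle F_0,F_{p+1}\rangle.$$
By the table, this vanishes for $p=2,4,6,10$. ∎

Put
$$U=F_0\oplus F_2\oplus F_6,\qquad V=F_0\oplus F_4\oplus F_6.$$

**Lemma 7.** *The modules $\tau^kU$ and $\tau^kV$ for $k\in\mathbb Z$, and $\tau^kI_{a_1}$ and $\tau^{-k}P_{a_1}$ for $k\ge0$, are Dynkin.*

*Proof.* None of them has self-extensions, by Lemma 6 in the regular cases. For the last two families, the subspace in question is a $\Phi$-translate of $\{y_{a_1}=0\}$. The form is positive definite there, because deleting $a_1$ leaves the Dynkin diagram $A_8$.

By $\Phi$-invariance it remains to treat $U$ and $V$. We have
$$2\langle y,y\rangle=\sum_{u=a,b,d}\ \sum_{i\ge0}(y_{u_i}-y_{u_{i+1}})^2-y_o^2.\tag{7}$$
If $y_o=0$, this is positive unless $y=0$. So assume $y_o\ne0$.

By (6), the conditions $\langle F_0,y\rangle=\langle F_6,y\rangle=0$ let us write
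$$p=y_o-y_{b_1}=y_{d_3},\qquad r=y_{b_1}-y_{b_3}=y_{d_2}-y_{d_3},\qquad s=y_{b_3}=y_o-y_{d_2}.$$
Note that $p+r+s=y_o$. In (7), the $a$-arm contributes at least $y_o^2/2$, and the $b$-arm at least $p^2+r^2/2+s^2$.

For $U$, the remaining condition is $y_{d_1}=y_{d_2}$, and the $d$-arm contributes at least $s^2+r^2+p^2/2$. For $V$, it is $y_{d_3}=y_{d_4}$, and the $d$-arm contributes at least $s^2/2+r^2+p^2$. Up to exchanging $p$ and $s$, the $b$- and $d$-arms together therefore contribute at least
$$\tfrac32p^2+\tfrac32r^2+2s^2\ \ge\ \frac{(p+r+s)^2}{\frac23+\frac23+\frac12}=\tfrac6{11}y_o^2,$$
by Cauchy–Schwarz. Hence $2\langle y,y\rangle\ge(\frac12+\frac6{11}-1)y_o^2>0$. ∎

### 5.3. The chain of torsion classes

Let $\sigma$ be the sequence of sink mutations $d_4,d_3,d_2,d_1,b_3,b_2,b_1,a_1,o$ of $A$. By (1), the vector mutated at a vertex $u$ is $\underline{\dim}\,I_u$. So $\sigma$ corresponds to the chain of torsion classes from $0$ to $\operatorname{add}DH$ that adds the injectives one at a time.

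After $\sigma$, the $c$-vector at $u$ is $\Phi e_u$. Indeed, both equal $-\underline{\dim}\,I_o$ when $u=o$, and both equal $\underline{\dim}\,I_{u'}-\underline{\dim}\,I_u$ when $u'\to u$ is an arrow of $A$.

**Proposition 8.** *Let $m\in\mathbb Z$, and let $N$ be an integer with $4N>|m|$. Then $A$ has an MGS of length at least $2N$ that begins with $\sigma$ and, for some $t\ge9$, satisfies*
$$\langle F_m,\beta_s\rangle\ge0\quad(1\le s\le t),\qquad\langle F_m,\beta_s\rangle\le0\quad(t<s\le\ell).\tag{8}$$

*Proof.* Put $p=m+4N\ge1$ and $q=m-4N\le-1$. Let $W_0,\dots,W_r$ be the list
$$\tau^{p-1}I_{a_1},\ \ \tau^pU,\ \ \tau^{p-4}V,\ \ \tau^{p-4}U,\ \ \tau^{p-8}V,\ \dots,\ \ \tau^qV,\ \ \tau^qU,\ \ \tau^{q+1}P_{a_1}.$$
We claim that
$$\operatorname{Ext}^1(W_i,W_j)=0\qquad\text{whenever } j\le i+1.\tag{9}$$

Suppose first that $W_i$ and $W_j$ are regular, with summands $F_x$ and $F_y$ respectively. Then $x-y$ is even. It is at most $6$, with one exception: if $(W_i,W_j)=(\tau^{k+4}U,\tau^kV)$, it can also equal $10$. So Lemma 6 applies.

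By the Auslander–Reiten formula and Lemma 7, the only other cases that need checking are
$$\operatorname{Ext}^1(W_0,W_1)\cong D\operatorname{Hom}(U,I_{a_1}),\qquad \operatorname{Ext}^1(W_{r-1},W_r)\cong D\operatorname{Hom}(P_{a_1},U).$$
Both vanish because $U$ is zero at $a_1$. This proves (9).

Let $\mathcal T_i$ be the smallest torsion class containing $DH,W_0,\dots,W_i$. The class $\mathcal E_i=\{X:\operatorname{Ext}^1(W_i,X)=0\}$ is a torsion class, and it contains $\mathcal T_j$ for $j\le i+1$ by (9). Consider the chain
$$\operatorname{add}DH\subseteq\mathcal T_0\subseteq\mathcal T_1\subseteq\dots\subseteq\mathcal T_r\subseteq\mathcal E_r\subseteq\operatorname{mod}H.$$
There are only finitely many torsion classes between any two consecutive terms:

* The right exact functor $\tau^{-p}$ kills $DH$ and $W_0$, so it kills $\mathcal T_0$. Hence $\mathcal T_0$ has finitely many indecomposables.
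* Both $\mathcal T_i$ and $\mathcal T_{i+1}$ lie in the finite interval $J(W_i)$.
* Both $\mathcal T_r$ and $\mathcal E_r$ lie in the finite interval $J(W_r)$.
* Only finitely many indecomposables have a nonzero map to the preprojective module $\tau W_r$. Hence only finitely many lie outside $\mathcal E_r$.

Prepend the chain of $\sigma$ and refine each of these finite intervals. The result is a finite maximal chain, so by (F6) it is an MGS beginning with $\sigma$.

If $W_i=\tau^kU$, then $F_k\in\mathcal T_i$. Lemma 6 gives $\operatorname{Hom}(\mathcal T_i,F_{k-4})=0$, so $F_{k-4}\notin\mathcal T_i$. The $2N+1$ classes belonging to the translates of $U$ are therefore distinct, and the length is at least $2N$.

Finally, let $\mathcal S_t$ be the class $\mathcal T_i$ with $W_i=\tau^mU$. For $s\le t$ we have $B_s\in\mathcal T_i$, so $\operatorname{Ext}^1(F_m,B_s)=0$. For $s>t$ we have $\operatorname{Hom}(F_m,B_s)=0$, since $F_m\in\mathcal T_i$. This is (8). ∎

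Theorem 4 follows by letting $N\to\infty$.

## 6. Proof of Theorem 3

For a linear map $g:\mathbb Z^9\to\mathbb Z$, let $A^g$ be the quiver obtained from $A$ by adding a mutable vertex $v$ with $\omega(e_v,x)=g(x)$ for $x\in\mathbb Z^9$.

**Lemma 9.** *Suppose an MGS of $A$ satisfies $g(\beta_s)\le0$ for $s\le t$ and $g(\beta_s)\ge0$ for $t<s\le\ell$. Inserting a mutation at $v$ after step $t$ gives an MGS of $A^g$.*

*Proof.* We follow rule (1). During the first $t$ steps, $\omega(e_v,\beta_s)\le0$. So $c_v$ stays equal to $e_v$, and the other $c$-vectors evolve as in $A$.

By (2), each $c\in C_t$ is one of $\beta_{t+1},\dots,\beta_\ell,-\beta_1,\dots,-\beta_t$. Hence $\omega(c,e_v)=-g(c)\le0$, and the mutation at $v$ only replaces $e_v$ by $-e_v$.

In the remaining steps $\omega(-e_v,\beta_s)\le0$. So $c_v$ stays equal to $-e_v$, and the other $c$-vectors again evolve as in $A$. At the end all of them are nonpositive. ∎

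For $m\in\mathbb Z$, define
$$Q_m=A^g\qquad\text{with } g=-\langle F_m,\cdot\rangle.$$

**All $Q_m$ lie in one component of $\Psi$.** By Proposition 8 and Lemma 9, $Q_m$ has an MGS beginning with $\sigma$. After $\sigma$, the $c$-vectors are $e_v$ and the $\Phi e_u$. Since $\Phi$ preserves the Euler form and $\langle F_m,\Phi e_u\rangle=\langle F_{m-1},e_u\rangle$, the quiver reached is $Q_{m-1}$. By (F1), every intermediate quiver has an MGS.

**The $Q_m$ represent infinitely many isomorphism classes.** For $j>i$, Lemma 6 gives $\langle F_j,F_i\rangle\le0$, whereas $\langle F_i,F_i\rangle=1$. So the integer functionals $\langle F_m,\cdot\rangle$ are pairwise distinct. The arrow multiplicities of the $Q_m$ are therefore unbounded.

**This component contains $E_{10}$.** By (6), $\langle F_3,y\rangle=y_{a_1}+y_{b_2}-y_o$. So $Q_3$ is $A$ together with the arrows $a_1\to v$, $b_2\to v$ and $v\to o$.

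Mutate $Q_3$ successively at $v,b_3,b_2,b_3$. The tail $o\to d_1\to d_2\to d_3\to d_4$ is unaffected, and the other arrows are as follows.

| After mutating at | Arrows outside the tail |
|---|---|
| $v$ | $o\to b_1\to b_2\to o,\quad o\to v\to b_2,\quad v\to a_1,\quad b_2\to b_3$ |
| $b_3$ | $o\to b_1\to b_2\to o,\quad o\to v\to b_2,\quad v\to a_1,\quad b_3\to b_2$ |
| $b_2$ | $o\to b_2\to b_3\to o,\quad b_2\to b_1,\quad b_2\to v\to a_1$ |
| $b_3$ | $o\to b_3\to b_2,\quad b_2\to b_1,\quad b_2\to v\to a_1$ |

The final quiver is a tree with centre $b_2$ and arms $(b_1)$, $(v,a_1)$ and $(b_3,o,d_1,d_2,d_3,d_4)$. This is $E_{10}$.

Each quiver on this path consists of a quiver of mutation type $E_6$, joined by the single arrow $o\to d_1$ to a quiver of type $A_4$. By (F5), each has an MGS. So the component of $E_{10}$ in $\Psi(E_{10})$ contains every $Q_m$, and it is infinite. ∎
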